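\documentclass{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[breaklinks,colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fct}[thm]{Fact}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{exm}[thm]{Example}

\renewcommand{\labelenumi}{\textnormal{(\roman{enumi})}}
\renewcommand{\setminus}{\smallsetminus}
\newcommand{\rest}{{\restriction}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\tS}{S}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\ri}{ri}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\Aut}{Aut}
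\newcommand{\cco}{\overline{\co}}

\begin{document}

\title{Generic orbits in the Gurarij space and limits of faces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Gurarij space ; generic orbit ; isolated type ; prime model ; convex body ; stable convex set}
\subjclass[2020]{46B04 ; 03C66 ; 46A55 ; 52A20}

\begin{abstract}
  We determine the separable Banach spaces $E$ for which the linear isometry group of the Gurarij space $\bG$ has a generic orbit among the embeddings of $E$ in $\bG$, solving a problem of Ben Yaacov and Henson.
  In infinite dimension, the only such space is $\bG$ itself.
  In finite dimension, a generic orbit exists if and only if the dual unit ball has the following property: whenever a limit of faces meets a simplex spanned by extreme points in exactly one point, that point belongs to a face which is a simplex.
  We identify the generic orbit whenever it exists.
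  We also compute the isolated types over $\ell_1$, and find unrealised ones among them.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

A Banach space $G$ is a \emph{Gurarij space} if, for all finite-dimensional spaces $E \subseteq H$, every isometric embedding $E \rightarrow G$ extends to linear embeddings $H \rightarrow G$ of distortion arbitrarily close to one.
A separable such space $\bG$ was constructed by Gurarij \cite{Gur66}, and shown to be isometrically unique by Lusky \cite{Lus76}.
Lusky also observed that the linear isometry group $\Aut(\bG)$ is transitive on the smooth points of the unit sphere, which form a dense $G_\delta$ set by a theorem of Mazur \cite{Maz33}.
Thus there is a generic way to place a line in $\bG$.

Ben Yaacov and Henson \cite{BH17} asked what happens when the line is replaced with an arbitrary separable space $E$.
They proved a dichotomy for the action of $\Aut(\bG)$ on the space $\Emb(E,\bG)$ of linear isometric embeddings, with the topology of point-wise convergence.
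If the isolated types over $E$ are dense, then there is a prime Gurarij space $\bG[E]$ over $E$, and the action has a dense $G_\delta$ orbit.
If they are not, then every orbit is meagre.
They showed that $\bG[E]$ exists when $E$ is finite-dimensional and is either polyhedral, or such that all faces of $B(E^*)$ of dimension at most $\dim E - 2$ are simplices \cite[Theorem~6.4]{BH17}.
They also showed that it does not exist for a certain space of dimension four, nor for $c_0$ or $\ell_p$, $1 < p < \infty$ \cite[Example~6.6 and Proposition~6.7]{BH17}.
They left open the problem of finding a necessary and sufficient condition on $E$.
They further asked whether isolated types can be dense over an infinite-dimensional space other than $\bG$, whether an isolated type over an infinite-dimensional space can be unrealised, and what the situation is for $\ell_1$ \cite[Question~6.8]{BH17}.
The related question of exact isometric extensions into $\bG$ was studied by Fonf and Wojtaszczyk \cite{FW14}, but we know of no progress on the problems above.

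We settle all of them here.
The main result, Theorem~\ref{thm:Main}, says the following for a non-zero separable $E$.
\begin{itemize}
\item If $E$ is infinite-dimensional, then a generic orbit exists if and only if $E$ is isometric to $\bG$.
\item If $E$ is finite-dimensional, then a generic orbit exists if and only if $B(E^*)$ is \emph{quasi-stable}: whenever a Hausdorff limit of faces of $B(E^*)$ meets a simplex spanned by extreme points of $B(E^*)$ in a single point, the face generated by this point is a simplex.
\item In the latter case, a copy $E \subseteq \bG$ is in generic position if and only if restriction to $E$ is a bijection from the set of extreme points of $B(\bG^*)$ having norm one on $E$ onto the set of extreme points of $B(E^*)$.
\end{itemize}

Our terminology refers to the \emph{stable} convex sets, on which, by work of Vesterstrøm \cite{Ves73} and O'Brien \cite{OBr76}, convex envelopes of continuous functions are continuous.
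By Papadopoulou \cite{Pap77}, a finite-dimensional compact convex set is stable exactly when every limit of faces is a face.
Stability of $B(E^*)$ turns out to be sufficient for the existence of $\bG[E]$, but it is not necessary.
In fact it is equivalent to the existence of $\bG[E \oplus_1 \bR]$.

\medskip

Section~\ref{sec:Types} collects what we need from \cite{BH17}, and shows that an isolated type is governed by an odd continuous function on the closure of the extreme points of $B(E^*)$.
This suffices for the infinite-dimensional case, treated in Section~\ref{sec:Infinite}.
Quasi-stability is introduced in Section~\ref{sec:Faces}, and in Section~\ref{sec:Finite}, where most of the work is done, we prove that it is equivalent to the density of the isolated types.
In Section~\ref{sec:Orbit} we identify the generic orbit and assemble the main theorem.
Section~\ref{sec:Examples} applies the criterion to direct sums, matrix norms and spaces of small dimension.
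In dimension four it says simply that the union of the faces which are simplices is closed, and we show that from dimension five on this is no longer enough.

\medskip

All spaces are real, and $E$ always denotes a non-zero Banach space.
We write $K = B(E^*)$ for the dual unit ball, with the weak$^*$ topology, $\partial K$ for the dual unit sphere, $\cE(K)$ for the set of extreme points of $K$, and $X$ for the closure of $\cE(K)$.
The graph of a function $h$ is $\gr h$, and $\co$, $\cco$ denote the convex hull and the closed convex hull.
Besides the Krein-Milman Theorem we use Milman's converse: if $Z$ and $\cco(Z)$ are compact, then the extreme points of $\cco(Z)$ lie in $Z$ (see \cite[Section~1]{Phe01}).

\section{Types as convex sets}
\label{sec:Types}

A \emph{type} (in one variable) over $E$ is a semi-norm on $E \oplus \bR x$ which extends the norm of $E$.
It is determined by the function $f(v) = \|x - v\|$, $v \in E$.
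The set $\tS_1(E)$ of types carries the topology of point-wise convergence of these functions, as well as the supremum distance.
The words ``open'' and ``dense'' refer to the topology.
A type is \emph{isolated} if every metric ball around it is a topological neighbourhood of it.

A vector $a$ in a Banach space $H \supseteq E$ has the type $f(v) = \|a - v\|$, and the types of vectors of $E$ are called \emph{realised}.
The space $H$ is \emph{atomic} over $E$ if the types of all its vectors are isolated.
By \cite[Lemma~2.15]{BH17}, this agrees with the definition in terms of finite tuples.

\begin{fct}[{\cite[Lemma~2.2, Corollary~2.10 and Theorem~2.16]{BH17}}]
  \label{fct:Dichotomy}
  \leavevmode
  \begin{enumerate}
  \item The realised types are dense in $\tS_1(E)$ if and only if $E$ is a Gurarij space.
  \item Let $E$ be separable.
    If the isolated types are dense in $\tS_1(E)$, then the embeddings over whose image $\bG$ is atomic form a dense $G_\delta$ orbit in $\Emb(E,\bG)$.
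    Otherwise there is no such embedding, and every orbit is meagre.
  \end{enumerate}
\end{fct}

In the first case of (ii) one says that $\bG[E]$ \emph{exists}.
For a function $u\colon K \rightarrow \bR$ let
\begin{gather*}
  u^\dagger(\lambda) = -u(-\lambda).
\end{gather*}
This involution reverses order and exchanges convex functions with concave ones.

\begin{fct}[{\cite[Facts~4.4 and~4.8, Lemma~4.12]{BH17}}]
  \label{fct:Conjugate}
  The formulae
  \begin{gather*}
    \varphi(\lambda) = \sup_{v \in E} \, \bigl(\lambda v - f(v)\bigr),
    \qquad
    f(v) = \sup_{\lambda \in K} \, \bigl(\lambda v - \varphi(\lambda)\bigr)
  \end{gather*}
  define a bijection, isometric for the supremum distances, between $\tS_1(E)$ and the set of lower semi-continuous convex functions $\varphi\colon K \rightarrow \bR$ satisfying $\varphi \leq \varphi^\dagger$.
\end{fct}

From now on a type \emph{is} such a function $\varphi$.
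Notice that $-\|x\| \leq \varphi \leq \varphi^\dagger \leq \|x\|$.
Since $\varphi^\dagger$ is upper semi-continuous, $\varphi$ is continuous at every point where it agrees with $\varphi^\dagger$.

\begin{fct}[{\cite[Lemma~5.2 and Theorem~5.7]{BH17}}]
  \label{fct:Isolation}
  A type $\varphi$ is isolated if and only if it is continuous on $K$ and every type $\psi \geq \varphi$ agrees with $\varphi$ on $\partial K$.
\end{fct}

It is often easier to work with the set
\begin{gather*}
  P_\varphi = \bigl\{ (\lambda,t) \in K \times \bR : \varphi(\lambda) \leq t \leq \varphi^\dagger(\lambda) \bigr\}.
\end{gather*}
The sets of this form are exactly the compact, convex, symmetric subsets of $K \times \bR$ which project onto $K$.
We have $\psi \geq \varphi$ if and only if $P_\psi \subseteq P_\varphi$, and $\|x - v\|$ is the maximum of $\lambda v - t$ over $P_\varphi$.
If $\varphi$ is the type of $a \in H$, then by the Hahn-Banach Theorem
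\begin{gather}
  \label{eq:Extensions}
  P_\varphi = \bigl\{ (\mu\rest_E, \mu a) : \mu \in B(H^*) \bigr\}.
\end{gather}
In particular, the realised types are the functions $\lambda \mapsto \lambda v$ with $v \in E$, and they are isolated.

\begin{lem}
  \label{lem:Topology}
  \leavevmode
  \begin{enumerate}
  \item If $Z \subseteq K$ is closed and $u\colon Z \rightarrow \bR$ is continuous, then the set of types $\varphi$ such that $\varphi > u$ on $Z$ is open.
  \item For every non-empty open $U \subseteq \tS_1(E)$ there are a continuous type $\varphi_0$ and a finite set $Y \subseteq K \setminus \partial K$ such that $U$ contains every type $\psi \geq \varphi_0$ which agrees with $\varphi_0$ on $Y$.
  \end{enumerate}
\end{lem}
\begin{proof}
  The map $(\varphi,\lambda) \mapsto \varphi(\lambda)$ is a supremum of the continuous maps $\lambda v - f(v)$, so it is lower semi-continuous.
  Since $Z$ is compact, (i) follows.

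  For (ii), fix $\varphi \in U$, corresponding to $f$.
  There are $v_1,\ldots,v_m \in E$ and $\varepsilon > 0$ such that $U$ contains every type whose distance function $g$ satisfies $|g(v_i) - f(v_i)| < \varepsilon$ for all $i$.
  Let $\varphi_0(\lambda) = \max_i \bigl(\lambda v_i - f(v_i)\bigr)$.
  Then $\varphi_0 \leq \varphi \leq \varphi^\dagger \leq \varphi_0^\dagger$, so $\varphi_0$ is a continuous type, and $\sup_\lambda \bigl(\lambda v_i - \varphi_0(\lambda)\bigr) \geq f(v_i)$.
  By continuity there is $\lambda_i \in K \setminus \partial K$ with $\lambda_i v_i - \varphi_0(\lambda_i) > f(v_i) - \varepsilon$.
  Let $Y = \{\lambda_1,\ldots,\lambda_m\}$.
  If $\psi$ is as in the statement, then its distance function satisfies $f(v_i) - \varepsilon < g(v_i) \leq f(v_i)$.
\end{proof}

Let $h\colon X \rightarrow \bR$ be odd and continuous.
The set $\cco(\gr h)$ is compact, convex and symmetric, and by the Krein-Milman Theorem it projects onto $K$.
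We denote the corresponding type by $\check h$.
Its semi-norm is given by
\begin{gather}
  \label{eq:GraphNorm}
  \|x - v\| = \max_{\lambda \in X} \, \bigl(\lambda v - h(\lambda)\bigr),
\end{gather}
so the map $h \mapsto \check h$ is $1$-Lipschitz for the supremum distances.

\begin{lem}
  \label{lem:Graph}
  If $h\colon X \rightarrow \bR$ is odd and continuous, then $\check h = \check h^\dagger = h$ on $\cE(K)$.
\end{lem}
\begin{proof}
  The fibre of $\cco(\gr h)$ over $e \in \cE(K)$ is a closed face.
  Its extreme points are extreme in $\cco(\gr h)$, so they lie in the compact set $\gr h$.
  The fibre is therefore reduced to $\bigl(e,h(e)\bigr)$.
\end{proof}

The first assertion of the next lemma is contained in \cite[Corollary~5.9]{BH17}.

\begin{lem}
  \label{lem:IsolatedGraph}
  Let $\varphi$ be isolated.
  Then $\varphi = \varphi^\dagger$ on $X$, so $h = \varphi\rest_X$ is odd and continuous.
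  Moreover, $\check h \geq \varphi$, with equality on $\partial K$.
\end{lem}
\begin{proof}
  By Fact~\ref{fct:Isolation}, $\varphi$ is continuous.
  Let $h$ be the restriction to $X$ of the odd function $(\varphi + \varphi^\dagger)/2$.
  Then $\gr h \subseteq P_\varphi$, so $\check h \geq \varphi$, and by Fact~\ref{fct:Isolation} equality holds on $\partial K$.
  By Lemma~\ref{lem:Graph}, $\varphi = h$ on $\cE(K)$, and by continuity on $X$.
  This means that $\varphi = \varphi^\dagger$ there.
\end{proof}

\section{Isolated types over infinite-dimensional spaces}
\label{sec:Infinite}

In this section $E$ is infinite-dimensional, and need not be separable.

\begin{prp}
  \label{prp:InfiniteIsolated}
  The isolated types over $E$ are exactly the types $\check h$, with $h\colon X \rightarrow \bR$ odd and continuous, which are continuous on $K$.
  For such a type $h = \check h\rest_X$.
\end{prp}
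\begin{proof}
  Let $\varphi$ be isolated and $h = \varphi\rest_X$.
  By Lemma~\ref{lem:IsolatedGraph}, the lower semi-continuous function $\check h - \varphi$ is non-negative and vanishes on $\partial K$.
  Since $E$ is infinite-dimensional, $\partial K$ is dense in $K$, so $\varphi = \check h$.

  Conversely, if $\check h$ is continuous, then $\check h = \check h^\dagger = h$ on $X$ by Lemma~\ref{lem:Graph}.
  Any type $\psi \geq \check h$ satisfies $\check h \leq \psi \leq \psi^\dagger \leq \check h^\dagger$, so $\gr h \subseteq P_\psi$ and $\psi = \check h$.
  By Fact~\ref{fct:Isolation}, $\check h$ is isolated.
\end{proof}

\begin{thm}
  \label{thm:Infinite}
  The isolated types over an infinite-dimensional Banach space $E$ are dense if and only if $E$ is a Gurarij space.
  In this case they are all realised.
\end{thm}
\begin{proof}
  Over a Gurarij space the realised types are dense, and they are isolated.

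  Assume now that the isolated types are dense.
  We claim that $0 \in X$.
  Let $v_1,\ldots,v_m \in E$ be unit vectors and $\varepsilon > 0$.
  The conditions
  \begin{gather*}
    \|x\| > 1 - \varepsilon, \qquad \|x \pm v_i\| < 1 + \varepsilon \quad (i \leq m)
  \end{gather*}
  define an open set, which contains the type of $(0,1) \in E \oplus_\infty \bR$.
  It therefore contains an isolated type, which is of the form $\check h$ by Proposition~\ref{prp:InfiniteIsolated}.
  By \eqref{eq:GraphNorm} there is $\lambda \in X$ with $-h(\lambda) > 1 - \varepsilon$, and by \eqref{eq:GraphNorm} again, $|\lambda v_i| - h(\lambda) < 1 + \varepsilon$.
  Thus $|\lambda v_i| < 2\varepsilon$ for all $i$.
  Every neighbourhood of $0$ meets the closed set $X$, proving the claim.

  By Lemma~\ref{lem:IsolatedGraph}, every isolated type now satisfies $\varphi(0) = -\varphi(0)$, that is to say $\inf_{v \in E} \|x - v\| = 0$.
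  Since $E$ is complete, it is realised (this step is \cite[Proposition~6.7]{BH17}).
  So the realised types are dense, and $E$ is a Gurarij space by Fact~\ref{fct:Dichotomy}.
\end{proof}

Failure of density does not prevent the isolated types from being plentiful.

\begin{cor}
  \label{cor:EllOne}
  The map $h \mapsto \check h$ is an isometric bijection from the space of odd continuous functions on $\{\pm 1\}^\bN$ onto the set of isolated types over $\ell_1$.
  These types are not dense, and the one associated with $h(\lambda) = \lambda_0 \lambda_1 \lambda_2$ is not realised.
\end{cor}
\begin{proof}
  Here $K = [-1,1]^\bN$ and $X = \cE(K) = \{\pm 1\}^\bN$.
  If $h$ depends only on the first $m$ coordinates, then $\cco(\gr h)$ is the product of a polytope in $[-1,1]^m \times \bR$ with the cube in the remaining coordinates.
  Thus $\check h$ is a maximum of finitely many continuous affine functions.
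  Such $h$ are uniformly dense among the odd continuous functions, and $h \mapsto \check h$ is $1$-Lipschitz, so every $\check h$ is continuous.
  The first assertion now follows from Proposition~\ref{prp:InfiniteIsolated}.
  The isolated types are not dense since $0 \notin X$, by the proof of Theorem~\ref{thm:Infinite}.
  Finally, $\lambda_0 \lambda_1 \lambda_2$ is not the restriction to $X$ of a linear function.
\end{proof}

\section{Limits of faces}
\label{sec:Faces}

In this section and the next, $\dim E = n < \infty$.
We use the basic theory of faces as in \cite[Section~18]{Roc70}.
Faces are non-empty and need not be exposed, and $K$ is one of them.
For $\lambda \in K$ we let $F(\lambda)$ denote the smallest face containing $\lambda$.
It is the unique face whose relative interior $\ri F(\lambda)$ contains $\lambda$.

A \emph{decomposition} of $\lambda$ is an expression $\lambda = \sum t_i \lambda_i$ as a convex combination of points of $K$ with positive weights.
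All the $\lambda_i$ then belong to $F(\lambda)$.
The decomposition is \emph{extremal} if the $\lambda_i$ are distinct extreme points.
Every point has an extremal decomposition into affinely independent points.

\begin{dfn}
  \label{dfn:QuasiStable}
  \leavevmode
  \begin{enumerate}
  \item A point $\lambda \in K$ is \emph{simplicial} if $F(\lambda)$ is a simplex.
    Such a point has a unique extremal decomposition.
  \item An \emph{extremal simplex} is the convex hull of affinely independent extreme points of $K$.
    It need not be a face.
  \item A \emph{limit of faces} is the limit of a sequence of faces of $K$ in the Hausdorff distance.
  \item The ball $K$ is \emph{quasi-stable} if, whenever $C$ is a limit of faces, $T$ is an extremal simplex and $C \cap T = \{p\}$, the point $p$ is simplicial.
  \end{enumerate}
\end{dfn}

Every sequence of faces has a convergent subsequence, and the limit is a compact convex set which either equals $K$ or lies in $\partial K$.
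The case $C = K$ imposes no condition in (iv), since $p$ is then an extreme point.
The next lemma puts intersections in a normal form.

\begin{lem}
  \label{lem:NormalForm}
  Let $C$ be a limit of faces, $T$ an extremal simplex and $p$ an extreme point of $C \cap T$.
  Then there are a face $T'$ of $T$, and faces $F_k$ of $K$ converging to a set $C' \subseteq C$ with $\dim F_k = \dim C'$, such that
  \begin{gather*}
    p \in \ri C' \cap \ri T' \qquad \text{and} \qquad C' \cap T' = \{p\}.
  \end{gather*}
\end{lem}
\begin{proof}
  Choose faces $F_k$ of a common dimension $d$, as small as possible, converging to a set $C'$ with $p \in C' \subseteq C$.
  We claim that $\dim C' = d$ and $p \in \ri C'$.
  This is clear if $d = 0$, so let $d > 0$ and choose $p_k \in F_k$ tending to $p$.

  There is $r > 0$ such that, for large $k$, the point $p_k$ is at distance at least $r$ from the relative boundary of $F_k$.
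  Indeed, otherwise points $q_k$ of these relative boundaries would tend to $p$ along a subsequence, and a further subsequence of the faces $F(q_k) \subsetneq F_k$ would contradict the choice of $d$.
  We may assume that the direction spaces of the affine hulls of the $F_k$ converge to a $d$-dimensional subspace $L$.
  Then $C'$ lies in $p + L$ and contains the ball of radius $r$ around $p$ in $p + L$, as claimed.

  Let $T'$ be the face of $T$ with $p \in \ri T'$.
  If $q \in C' \cap T'$, then $p - \eta(q - p) \in C' \cap T'$ for small $\eta > 0$.
  Since $p$ is extreme in $C \cap T$, this forces $q = p$.
\end{proof}

\begin{cor}
  \label{cor:ExtremeSimplicial}
  Assume that $K$ is quasi-stable.
  \begin{enumerate}
  \item If $C$ is a limit of faces and $T$ is an extremal simplex, then every extreme point of $C \cap T$ is simplicial.
  \item Every point of $X$ is simplicial.
  \end{enumerate}
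\end{cor}
\begin{proof}
  The first item follows from Lemma~\ref{lem:NormalForm}.
  If $p \in X$, then $\{p\}$ is a limit of faces, and it is contained in some extremal simplex.
\end{proof}

\section{Isolated types over finite-dimensional spaces}
\label{sec:Finite}

For any type $\varphi$ and any decomposition $\lambda = \sum t_i \lambda_i$ we have
\begin{gather}
  \label{eq:Jensen}
  \varphi(\lambda) \leq \sum t_i \varphi(\lambda_i) \leq \sum t_i \varphi^\dagger(\lambda_i).
\end{gather}
The following notion is a variant of the strongly $\partial$-extreme types of \cite[Definition~6.1]{BH17}.

\begin{dfn}
  A decomposition $\lambda = \sum t_i \lambda_i$ is \emph{optimal} for a type $\varphi$ if $\varphi(\lambda) = \sum t_i \varphi^\dagger(\lambda_i)$.
  The type is \emph{tight} if every $\lambda \in \partial K$ has an optimal decomposition.
\end{dfn}

\begin{lem}
  \label{lem:Tight}
  \leavevmode
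  \begin{enumerate}
  \item If $\varphi$ is tight, then every $\lambda \in \partial K$ has an optimal decomposition into affinely independent extreme points.
  \item If $\varphi$ is tight and $q \in \partial K$ is simplicial, then $\varphi(q) = \varphi^\dagger(q)$, so $\varphi$ is continuous at $q$.
  \item A type is isolated if and only if it is tight and continuous.
  \end{enumerate}
\end{lem}
\begin{proof}
  (i)
  In an optimal decomposition, replace each point with an extremal decomposition of it.
  Since $\varphi^\dagger$ is concave, the right hand side of \eqref{eq:Jensen} does not increase, so the result is still optimal.
  Now take an optimal extremal decomposition $\sum t_i e_i$ with as few terms as possible, and assume that $\sum c_i e_i = 0$ and $\sum c_i = 0$, with the $c_i$ not all zero.
  Applying \eqref{eq:Jensen} to the weights $t_i + \eta c_i$, for small $\eta$ of either sign, we get $\sum c_i \varphi^\dagger(e_i) = 0$.
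  Increasing $\eta$ until a weight vanishes yields a shorter optimal decomposition, a contradiction.

  (ii)
  For an extreme point this is the definition of tightness.
  In general, let $q = \sum t_i e_i$ be the unique extremal decomposition, so $\sum t_i (-e_i)$ is the unique one of $-q$.
  Both are optimal by (i).
  Therefore $\varphi(q) = \sum t_i \varphi^\dagger(e_i)$ and $\varphi^\dagger(q) = \sum t_i \varphi(e_i)$, and the two sums agree.

  (iii)
  Let $\varphi$ be isolated, hence continuous, and let $h = \varphi\rest_X = \varphi^\dagger\rest_X$.
  In finite dimension $\co(\gr h)$ is compact, so by Lemma~\ref{lem:IsolatedGraph} it contains $\bigl(\lambda,\varphi(\lambda)\bigr)$ for every $\lambda \in \partial K$.
  Thus $\varphi$ is tight.
  Conversely, let $\varphi$ be tight and continuous, and let $\psi \geq \varphi$ be a type.
  For an optimal decomposition of $\lambda \in \partial K$ we have $\psi(\lambda) \leq \sum t_i \psi^\dagger(\lambda_i) \leq \sum t_i \varphi^\dagger(\lambda_i) = \varphi(\lambda)$, and Fact~\ref{fct:Isolation} applies.
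\end{proof}

To deduce the density of the isolated types from quasi-stability, we show that tight types are continuous, and then that there are enough of them.
The last step of the following proof adapts the ray argument of \cite[Lemma~4.6]{BH17} to a moving face.

\begin{prp}
  \label{prp:Continuity}
  If $K$ is quasi-stable, then every tight type is continuous, and therefore isolated.
\end{prp}
\begin{proof}
  Assume that $\varphi$ is tight and not continuous.
  Since it is bounded and lower semi-continuous, there is a convergent sequence $\lambda_k \rightarrow \lambda$ in $K$ such that $\lim \varphi(\lambda_k) > \varphi(\lambda)$ and such that the faces $F_k = F(\lambda_k)$ have a common dimension $d$.
  Choose such a sequence with $d$ least.
  We may assume that the $F_k$ converge to a set $C$, which contains $\lambda$.

  We claim that there are points $\mu_k$ such that
  \begin{gather}
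    \label{eq:GoodSequence}
    \mu_k \in F_k, \qquad \mu_k \rightarrow \lambda, \qquad \limsup \varphi(\mu_k) \leq \varphi(\lambda).
  \end{gather}
  If $d = n$, take $\mu_k = \lambda$.
  Otherwise $C \subseteq \partial K$, and $\lambda$ has an optimal decomposition into the vertices $e_i$ of an extremal simplex $T$.
  Let $\alpha$ be the affine function on $T$ with $\alpha(e_i) = \varphi^\dagger(e_i)$, so $\alpha(\lambda) = \varphi(\lambda)$.
  Write $\lambda$ as a convex combination $\sum_j c_j q_j$ of extreme points of $C \cap T$.
  By Corollary~\ref{cor:ExtremeSimplicial}, each $q_j$ is simplicial.
  Its unique extremal decomposition is then the one into vertices of $T$, and is optimal, so $\varphi(q_j) = \alpha(q_j)$.
  Choose $q_{j,k} \in F_k$ tending to $q_j$, and let $\mu_k = \sum_j c_j q_{j,k}$.
  By Lemma~\ref{lem:Tight}(ii), $\varphi$ is continuous at each $q_j$, so
  \begin{gather*}
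    \varphi(\mu_k) \leq \sum_j c_j \varphi(q_{j,k}) \longrightarrow \sum_j c_j \alpha(q_j) = \alpha(\lambda) = \varphi(\lambda).
  \end{gather*}
  This proves \eqref{eq:GoodSequence}.

  In particular $\mu_k \neq \lambda_k$ for large $k$.
  Let $\nu_k$ be the last point of $F_k$ on the ray from $\mu_k$ through $\lambda_k$.
  It lies on the relative boundary of $F_k$, so $\dim F(\nu_k) < d$.
  For some $s_k \in (0,1]$ we have $\lambda_k = (1 - s_k)\mu_k + s_k \nu_k$, whence
  \begin{gather}
    \label{eq:Ray}
    \varphi(\lambda_k) \leq (1 - s_k)\varphi(\mu_k) + s_k \varphi(\nu_k).
  \end{gather}
  We may assume that $s_k \rightarrow s$.
  If $s = 0$, the last term tends to zero.
  If $s > 0$, then $\nu_k \rightarrow \lambda$, so $\limsup \varphi(\nu_k) \leq \varphi(\lambda)$ by the minimality of $d$.
  In either case \eqref{eq:GoodSequence} and \eqref{eq:Ray} give $\lim \varphi(\lambda_k) \leq \varphi(\lambda)$, a contradiction.
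\end{proof}

When $\cE(K)$ is closed, every $\check h$ is tight.
In general, $h$ must also respect the extremal decompositions of the points of $X$, and such functions have to be constructed.
The next lemma does this.
It is a symmetric form of Edwards's separation theorem \cite{Edw65}, in its version for simplicial function spaces (see \cite[Chapter~6]{LMNS10}), and we include a proof along the classical lines.

\begin{lem}
  \label{lem:Sandwich}
  Assume that every point of $X$ is simplicial.
  Then for every continuous type $\varphi_0$ there is a type $\psi \geq \varphi_0$ such that $\psi = \psi^\dagger$ on $X$.
\end{lem}
\begin{proof}
  It is enough to show that for every continuous type $\varphi$ and every $\varepsilon > 0$ there is a continuous type $\chi \geq \varphi$ with $\chi^\dagger - \chi < \varepsilon$ on $X$.
  Indeed, iterating this with $\varepsilon \rightarrow 0$ gives $\varphi_0 \leq \varphi_1 \leq \cdots \leq \varphi_1^\dagger \leq \varphi_0^\dagger$, and $\psi = \sup \varphi_k$ is as desired.

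  For $u\colon K \rightarrow \bR$ and $p \in X$, with unique extremal decomposition $\sum t_i e_i$, let $Du(p) = \sum t_i u(e_i)$.
  Let $u$ be continuous.
  By separation from the compact convex set $\co(\gr u)$, the infimum at $p$ of the affine majorants of $u$ is the maximum of $\sum s_j u(\lambda_j)$ over all decompositions $p = \sum s_j \lambda_j$.
  If $u$ is convex, then it suffices to consider extremal decompositions, so this infimum is $Du(p)$.
  Likewise, the supremum at $p$ of the affine minorants of a continuous concave function $w$ is $Dw(p)$.

  Let $\mathcal{P}$ be the convex set of pairs $(u,w)$ of continuous functions on $K$, with $u$ convex, $w$ concave and $\varphi \leq u \leq w \leq \varphi^\dagger$.
  It contains $(\varphi,\varphi^\dagger)$.
  We claim that $w - u < \varepsilon$ on $X$ for some $(u,w) \in \mathcal{P}$.
  If not, separate the set of the functions $(w-u)\rest_X$ from the open convex set $\{g \in C(X) : g < \varepsilon\}$.
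  A functional bounded above on the latter is positive, so we obtain a probability measure $m$ on $X$ with
  \begin{gather}
    \label{eq:Separation}
    \int (w - u) \, dm \geq \varepsilon \qquad \text{for all } (u,w) \in \mathcal{P}.
  \end{gather}
  The continuous concave $w$ with $\varphi \leq w \leq \varphi^\dagger$ form a downward directed family.
  It contains $\min(\varphi^\dagger,\alpha)$ for every affine $\alpha \geq \varphi$, so its infimum on $X$ is $D\varphi$.
  Since Radon measures commute with directed limits of continuous functions, we may fix such a $w$ with $\int w \, dm < \int D\varphi \, dm + \varepsilon/2$.
  Similarly, the continuous convex $u$ with $\varphi \leq u \leq w$ form an upward directed family, whose supremum on $X$ is $Dw \geq D\varphi$.
  One of them satisfies $\int u \, dm > \int D\varphi \, dm - \varepsilon/2$.
  This contradicts \eqref{eq:Separation} and proves the claim.

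  With $(u,w)$ as in the claim, let $\chi = (u + w^\dagger)/2$.
  This function is continuous and convex, $\chi \geq \varphi$, and
  \begin{gather*}
    \chi^\dagger(\lambda) - \chi(\lambda) = \tfrac{1}{2} \bigl( (w - u)(\lambda) + (w - u)(-\lambda) \bigr).
  \end{gather*}
  The right hand side is non-negative on $K$ and less than $\varepsilon$ on $X$, as required.
\end{proof}

For the converse we need open sets of types which detect a non-simplicial point.
The idea of prescribing a type at finitely many extreme points comes from \cite[Example~6.6]{BH17}.

\begin{lem}
  \label{lem:Obstruction}
  Let $p \in \partial K$ be non-simplicial, let $T$ be an extremal simplex with $p \in \ri T$, and let $Z \subseteq F(p)$ be compact with $Z \cap T = \{p\}$.
  Then there is a non-empty open set $U \subseteq \tS_1(E)$ such that $\varphi(p) < \inf_Z \varphi^\dagger$ for all $\varphi \in U$.
\end{lem}
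\begin{proof}
  Let $F = F(p)$, so $T \subsetneq F \subseteq \partial K$.
  Let $\delta(\lambda)$ be the distance from $\lambda$ to $T$, a continuous convex function, and let $w$ be the infimum of the concave functions on $F$ which majorise $\delta$.
  Then $w$ is concave, non-negative and not identically zero.
  Since $p \in \ri F$, it is positive and continuous at $p$.
  Away from any neighbourhood of $p$, the function $\delta \leq w$ has a positive lower bound on $Z$.
  Hence there is $\varepsilon > 0$ such that $w \geq 2\varepsilon$ on $Z$.

  Let $e_i$ be the vertices of $T$, and let $U$ consist of the types $\varphi$ such that
  \begin{gather*}
    \varphi > \delta - \varepsilon \text{ on } F, \qquad \varphi(-e_i) > -\varepsilon \text{ for all } i.
  \end{gather*}
  It is open by Lemma~\ref{lem:Topology}(i).
  Since $F$ and $-F$ are disjoint, there is an odd continuous $h\colon X \rightarrow \bR$ which agrees with $\delta$ on $X \cap F$.
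  Since $F$ is a face and $\delta$ is convex, $\check h \geq \delta$ on $F$, and by Lemma~\ref{lem:Graph}, $\check h(-e_i) = 0$.
  Thus $\check h \in U$.

  Let $\varphi \in U$.
  Then $\varphi^\dagger(e_i) < \varepsilon$ for all $i$, so $\varphi(p) < \varepsilon$ by \eqref{eq:Jensen}.
  On the other hand, $\varphi^\dagger + \varepsilon$ is concave and majorises $\delta$ on $F$, so $\varphi^\dagger \geq w - \varepsilon \geq \varepsilon$ on $Z$.
\end{proof}

\begin{thm}
  \label{thm:Finite}
  The isolated types over a finite-dimensional space $E$ are dense if and only if $B(E^*)$ is quasi-stable.
\end{thm}
\begin{proof}
  Assume that $K$ is quasi-stable, and let $U \subseteq \tS_1(E)$ be open and non-empty.
  Take $\varphi_0$ and $Y$ as in Lemma~\ref{lem:Topology}(ii).
  By Corollary~\ref{cor:ExtremeSimplicial}(ii) and Lemma~\ref{lem:Sandwich}, there is a type $\psi \geq \varphi_0$ with $\psi = \psi^\dagger$ on $X$.
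  Then $h = \psi\rest_X$ is odd and continuous, and there is a type $\varphi$ such that
  \begin{gather*}
    P_\varphi = \co \Bigl( \gr h \cup \bigl\{ \pm\bigl(y,\varphi_0(y)\bigr) : y \in Y \bigr\} \Bigr).
  \end{gather*}
  This set lies in $P_{\varphi_0}$, so $\varphi \geq \varphi_0$, with equality on $Y$, and $\varphi \in U$.
  Since $Y$ lies in the interior of $K$, every point of $P_\varphi$ over $\partial K$ belongs to $\co(\gr h) \subseteq P_\psi$.
  It follows, first, that $\varphi^\dagger = h$ on $X$, and second, that $\varphi$ is tight.
  By Proposition~\ref{prp:Continuity}, $\varphi$ is isolated.

  Assume now that $K$ is not quasi-stable.
  Then there are proper faces $F_k \rightarrow C$ and an extremal simplex $T$ such that $C \cap T = \{p\}$, with $p$ non-simplicial.
  Replacing $T$ with one of its faces, we may assume that $p \in \ri T$.
  Let $U$ be given by Lemma~\ref{lem:Obstruction} for $Z = C \cap F(p)$.
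  We show that no isolated type $\varphi$ belongs to $U$.

  Choose $p_k \in F_k$ tending to $p$.
  By Lemma~\ref{lem:Tight}, allowing some weights to vanish, we can write
  \begin{gather*}
    p_k = \sum_{i=0}^n t_{i,k} e_{i,k}, \qquad \varphi(p_k) = \sum_{i=0}^n t_{i,k} \varphi^\dagger(e_{i,k}), \qquad e_{i,k} \in F_k.
  \end{gather*}
  Along a subsequence, $t_{i,k} \rightarrow t_i$ and $e_{i,k} \rightarrow q_i \in C$.
  Since $\varphi$ and $\varphi^\dagger$ are continuous, $p = \sum t_i q_i$ and $\varphi(p) = \sum t_i \varphi^\dagger(q_i)$.
  Whenever $t_i > 0$ we have $q_i \in C \cap F(p) = Z$.
  Thus $\varphi(p) \geq \inf_Z \varphi^\dagger$, and $\varphi \notin U$.
\end{proof}

\section{The generic orbit}
\label{sec:Orbit}

When all proper faces of $K$ are simplices, $\bG$ is atomic over $E$ exactly when norm-preserving extensions of functionals from $E$ to $\bG$ are unique \cite[Theorem~6.4]{BH17}.
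For a general quasi-stable ball, the appropriate condition involves only extreme functionals.

\begin{prp}
  \label{prp:Atomic}
  Let $E$ be finite-dimensional with $K$ quasi-stable, and let $H \supseteq E$ be a Banach space.
  Let $\rho\colon B(H^*) \rightarrow K$ be the restriction map, and let
  \begin{gather*}
    N = \bigl\{ \mu \in \cE\bigl(B(H^*)\bigr) : \rho \mu \in \partial K \bigr\}.
  \end{gather*}
  Then $H$ is atomic over $E$ if and only if $\rho$ maps $N$ bijectively onto $\cE(K)$.
\end{prp}
\begin{proof}
  Let $\varphi_a$ denote the type of $a \in H$.

  Assume that $H$ is atomic over $E$.
  By Lemma~\ref{lem:IsolatedGraph} and \eqref{eq:Extensions}, each $p \in X$ has a unique preimage $\tilde p \in B(H^*)$, given by $\tilde p(a) = \varphi_a(p) = \varphi_a^\dagger(p)$.
  It depends continuously on $p$, so $\widetilde X = \{\tilde p : p \in X\}$ is compact.
  If $e \in \cE(K)$, then $\{\tilde e\} = \rho^{-1}(e)$ is a face, so $\tilde e \in N$.
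  It remains to show that every $\mu \in N$ is of this form.
  By \eqref{eq:Extensions} and Lemma~\ref{lem:Tight}, for every $a \in H$ we have
  \begin{gather*}
    \mu a \geq \varphi_a(\rho\mu) \geq \min_{p \in X} \tilde p(a).
  \end{gather*}
  Therefore $\mu \in \cco(\widetilde X)$, and by Milman's theorem $\mu = \tilde p$ for some $p \in X$.
  If $p = \sum t_i e_i$ is an extremal decomposition, then $\mu = \sum t_i \tilde e_i$ by uniqueness of the preimage.
  Since $\mu$ is extreme, it is one of the $\tilde e_i$.

  Conversely, assume that $\rho\colon N \rightarrow \cE(K)$ is a bijection, with inverse $e \mapsto \tilde e$.
  If $F$ is a proper face of $K$, then $\rho^{-1}(F)$ is a closed face of $B(H^*)$ whose extreme points belong to $N$, so
  \begin{gather}
    \label{eq:Preimage}
    \rho^{-1}(F) = \cco \bigl\{ \tilde e : e \in \cE(K) \cap F \bigr\}.
  \end{gather}
  If $F$ is a simplex, then $\rho$ is injective on this set.
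  By Corollary~\ref{cor:ExtremeSimplicial}(ii), every point of $X$ therefore has a unique preimage.
  Fix $a \in H$.
  By \eqref{eq:Extensions}, $\varphi_a = \varphi_a^\dagger$ on $X$, so $h = \varphi_a^\dagger\rest_X$ is continuous and $\co(\gr h)$ is compact.
  For $\lambda \in \partial K$, it follows from \eqref{eq:Extensions} and \eqref{eq:Preimage}, with $F = F(\lambda)$, that $\bigl(\lambda,\varphi_a(\lambda)\bigr) \in \co(\gr h)$.
  Thus $\varphi_a$ is tight, and it is isolated by Proposition~\ref{prp:Continuity}.
\end{proof}

\begin{thm}
  \label{thm:Main}
  Let $E \neq 0$ be a separable Banach space.
  Then $\bG[E]$ exists, equivalently, the action $\Aut(\bG) \curvearrowright \Emb(E,\bG)$ has a dense $G_\delta$ orbit, exactly in the following two cases.
  \begin{enumerate}
  \item The space $E$ is isometric to $\bG$.
    The generic orbit then consists of the surjective embeddings.
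  \item The space $E$ is finite-dimensional and $B(E^*)$ is quasi-stable.
    The generic orbit then consists of the embeddings $j$ whose adjoint maps $\bigl\{ \mu \in \cE\bigl(B(\bG^*)\bigr) : \|j^* \mu\| = 1 \bigr\}$ bijectively onto $\cE\bigl(B(E^*)\bigr)$.
  \end{enumerate}
  For every other $E$, all orbits are meagre.
\end{thm}
\begin{proof}
  Combine Fact~\ref{fct:Dichotomy}(ii) with Theorem~\ref{thm:Infinite} and the uniqueness of $\bG$ in infinite dimension, and with Theorem~\ref{thm:Finite} and Proposition~\ref{prp:Atomic} in finite dimension.
  In case (i) the isolated types are the realised ones, so $\bG$ is atomic over the image of an embedding exactly when the embedding is onto.
\end{proof}

\section{Consequences and examples}
\label{sec:Examples}

All spaces in this section are finite-dimensional.
We begin with small dimensions.
Item (ii) below recovers the existence assertion of \cite[Theorem~6.4(i)]{BH17}.

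\begin{cor}
  \label{cor:SmallDimension}
  Let $n = \dim E$, and let $\Sigma$ be the union of the proper faces of $B(E^*)$ which are simplices.
  \begin{enumerate}
  \item If $\bG[E]$ exists, then $\Sigma$ is closed.
  \item If all faces of dimension at most $n-2$ are simplices, as is the case when $n \leq 3$, then $\bG[E]$ exists.
  \item If $\Sigma$ is closed and all faces $F$ with $3 \leq \dim F \leq n-2$ are simplices, then $\bG[E]$ exists.
  \end{enumerate}
  In particular, when $n = 4$, the space $\bG[E]$ exists if and only if $\Sigma$ is closed.
\end{cor}
\begin{proof}
  The set $\Sigma$ consists of the simplicial points of $\partial K$.
  By Lemma~\ref{lem:Tight}, every isolated type satisfies $\varphi = \varphi^\dagger$ on $\Sigma$, and by continuity on its closure.
  If the closure contained a non-simplicial point $p$, then Lemma~\ref{lem:Obstruction}, with $Z = \{p\}$, would give a non-empty open set without isolated types.
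  This proves (i).

  Assume that $K$ is not quasi-stable.
  By Lemma~\ref{lem:NormalForm} there are proper faces $F_k \rightarrow C$ with $\dim F_k = \dim C$, an extremal simplex $T$, and a non-simplicial $p \in \ri C \cap \ri T$ such that $C \cap T = \{p\}$.
  Both $C$ and $T$ lie in $F(p)$, their affine hulls meet only in $p$, and $\dim T \geq 1$.
  Therefore $\dim C < \dim F(p)$.
  If $F(p)$ had dimension $n-1$, then its relative interior would be open in $\partial K$ and would meet $F_k$ for large $k$, giving $F(p) \subseteq F_k$, which is impossible.
  So $F(p)$ has dimension at most $n-2$ and is not a simplex, proving (ii).
  If $\Sigma$ is closed, then $F_k$ is not a simplex for large $k$.
  Then $\dim C \geq 2$ and $\dim F(p) \geq 3$, proving (iii).
\end{proof}

Call $K$ \emph{stable} if every limit of faces is a face.
This amounts to the lower semi-continuity of the map $\lambda \mapsto F(\lambda)$, and by \cite{Pap77} it agrees with the usual definition, namely that the midpoint map $K \times K \rightarrow K$ is open.

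\begin{cor}
  \label{cor:Stable}
  If $B(E^*)$ is stable, then $\bG[E]$ exists.
  This applies to smooth spaces, to polyhedral spaces, and to the real $m \times m'$ matrices with the operator norm or with the trace norm.
\end{cor}
\begin{proof}
  If $C$ is a face of $K$, then $C \cap T$ is empty or a face of $T$.
  If it is a single point, that point is a vertex of $T$, so it is extreme in $K$.
  Thus stable balls are quasi-stable.

  Strictly convex balls and polytopes are clearly stable.
  The two matrix norms are dual to one another, and are invariant under the compact group $O(m) \times O(m')$.
  By the singular value decomposition, up to this action every face is generated by a non-negative diagonal matrix.
  A face of the operator norm ball is thus equivalent to one of the sets $\{\operatorname{diag}(I_r,A) : \|A\| \leq 1\}$.
  A proper face of the trace norm ball is equivalent to the set of all $\operatorname{diag}(A,0)$ with $A$ positive semi-definite of size $r$ and trace one, for some $r$.
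  In both cases the faces form finitely many orbits, so the set of faces is compact.
\end{proof}

The two simplest kinds of direct sum behave quite differently.

\begin{cor}
  \label{cor:Sums}
  Let $E_1$ and $E_2$ be non-zero.
  \begin{enumerate}
  \item The space $\bG[E_1 \oplus_\infty E_2]$ exists if and only if both $\bG[E_1]$ and $\bG[E_2]$ do.
  \item The space $\bG[E_1 \oplus_1 E_2]$ exists if and only if both $B(E_1^*)$ and $B(E_2^*)$ are stable.
  \end{enumerate}
\end{cor}
\begin{proof}
  Let $K_i = B(E_i^*)$.

  (i)
  Here $K = \co(K_1 \cup K_2)$.
  Its proper faces are the non-empty sets $\co(F_1 \cup F_2)$, where each $F_i$ is empty or a proper face of $K_i$.
  Accordingly, a limit of proper faces has the form $C = \co(C_1 \cup C_2)$ and an extremal simplex has the form $T = \co(T_1 \cup T_2)$, where $C_i$ and $T_i$ are empty or of the same kind in $K_i$.
  A point of $\partial K$ can be written in only one way as $s\lambda_1 + (1-s)\lambda_2$ with $\lambda_i \in K_i$, ignoring terms of weight zero.
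  Hence $C \cap T = \co\bigl( (C_1 \cap T_1) \cup (C_2 \cap T_2) \bigr)$.
  This is a single point exactly when one of the sets $C_i \cap T_i$ is a single point and the other is empty.
  A point of $\partial K_i$ generates the same face in $K_i$ as in $K$, so $K$ is quasi-stable if and only if both $K_i$ are.

  (ii)
  Here $K = K_1 \times K_2$, and its faces are the products of faces.
  If both factors are stable, then so is $K$.

  Assume that $K_1$, say, has a limit of faces $C$ which is not a face.
  Then there is $p \in C$ with $F(p) \nsubseteq C$, so $F(p)$ has an extreme point $e \notin C$.
  Write $p = te + (1-t)b$ with $0 < t < 1$ and $b \in K_1$, and let $T_1$ be an extremal simplex of $K_1$ containing $b$.
  Fix $y \in \cE(K_2)$.
  Then
  \begin{gather*}
    T = \co\bigl( \{(e,y)\} \cup (T_1 \times \{-y\}) \bigr)
  \end{gather*}
  is an extremal simplex of $K$, and $C \times K_2$ is a limit of faces.
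  Their intersection contains $\bigl(p,(2t-1)y\bigr)$, so it has an extreme point $(q,sy)$ with $s > -1$.
  Since $q \in C$ and $e \notin C$, we have $s < 1$ and $q$ is not extreme in $K_1$.
  The face generated by $(q,sy)$ is then $F(q) \times K_2$, a product of two sets of positive dimension, which is not a simplex.
  By Corollary~\ref{cor:ExtremeSimplicial}(i), $K$ is not quasi-stable.
\end{proof}

We end with two examples, which rule out the two obvious attempts at simplifying Definition~\ref{dfn:QuasiStable}.
The first shows that one cannot require stability at the non-simplicial points.

\begin{exm}
  Let $B(E_1^*) \subseteq \bR^3$ be the convex hull of the points $e_\theta = (\cos\theta,\sin\theta,0)$ and the four points $(\pm 1,0,\pm 1)$.
  For $0 < \theta < \pi$ the point $e_\theta$ is extreme, whereas $e_0$ is the midpoint of an edge $I$, so this ball is not stable.
  By Corollaries~\ref{cor:SmallDimension}, \ref{cor:Stable} and~\ref{cor:Sums}, the space $\bG[E_1]$ exists, $\bG[E_1 \oplus_1 \bR]$ does not, and $\bG[E_1 \oplus_\infty \ell_1(3)]$ does.
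  In the dual ball of $E_1 \oplus_\infty \ell_1(3)$, let $S$ be a square face of the cube $B(\ell_\infty(3))$.
  As $\theta \rightarrow 0$, the three-dimensional faces $\co(\{e_\theta\} \cup S)$ converge to a set which passes through the relative interior of the four-dimensional face $\co(I \cup S)$, and the latter is not a simplex.
\end{exm}

The second shows that the criterion for dimension four fails in dimension five.
Taking $\ell_\infty$-sums with copies of $\bR$, which keeps $\Sigma$ closed, it fails in every higher dimension as well.

\begin{exm}
  On $\bR \times \bR \times \bR^3$, with $|y|$ denoting the Euclidean norm, let
  \begin{gather*}
    g(t,s,y) = t^2 + s^2\bigl(1 + y_3^2/8\bigr) + \max\bigl(0,|y|^2 - 1\bigr),
    \qquad K = \{g \leq 1\}.
  \end{gather*}
  The set $K$ lies in the convex region $|y|^2 \leq 2$.
  The Hessian of the middle term in the variables $(s,y_3)$ has determinant $s^2(1 - 3y_3^2/8)/2$.
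  In that region it is therefore positive semi-definite, and positive definite when $s \neq 0$.
  Thus all three terms are convex there, $K$ is the dual ball of a five-dimensional space $E$, and $\partial K = \{g = 1\}$.

  On a non-trivial segment in $\partial K$ each of the three terms must be affine.
  So $t$ and $s$ are constant, the segment lies in $|y| \leq 1$, and $y_3$ is constant unless $s = 0$.
  It follows that a point $(t,s,y) \in \partial K$ with $|y| \geq 1$ is extreme.
  If $|y| < 1$, then the face it generates is a three-dimensional ball when $s = 0$ and a disc otherwise.
  Hence $\Sigma = \partial K \cap \{|y| \geq 1\}$ is closed.

  However, as $\theta \rightarrow 0$, the faces $\bigl\{(\cos\theta,\sin\theta,y) : |y| \leq 1, \ y_3 = 0\bigr\}$ converge to the equatorial disc of the face $\bigl\{(1,0,y) : |y| \leq 1\bigr\}$.
  This disc meets the segment joining the two poles only in the centre of the ball, which is not simplicial.
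  So $K$ is not quasi-stable, and every orbit in $\Emb(E,\bG)$ is meagre.
\end{exm}

\end{document}
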